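\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,stmaryrd,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\nn}[1]{\llbracket #1\rrbracket}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

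\title{An Elementary Proof of the H\"ormander-Type Theorem for Backward SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Qiu's $L^2$-theory and H\"ormander-type theorem for
degenerate backward stochastic partial differential equations (BSPDEs), for all
real Sobolev orders and with the same gain of regularity. Integration by parts
is performed only at integer orders, and the other orders are reached by
splitting the data into frequency blocks. Neither pseudo-differential calculus
nor the theory of super-parabolic BSPDEs is used.
\end{abstract}

\section{Introduction}

Let $W$ and $B$ be independent $d_1$-dimensional Wiener processes on a complete
probability space $(\Omega,\sF,\bP)$, and let $\{\sF_t\}_{t\ge0}$ be the
augmented filtration of $W$ alone. Repeated indices $i,j,k$ attached to
coordinates or to noises are summed. Consider the It\^o process
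\[
dX_r^{t,x}=\beta(r,X_r^{t,x})\,dr+\sigma^k(r,X_r^{t,x})\,dB^k_r
+\theta^k(r,X_r^{t,x})\,dW^k_r,\qquad X_t^{t,x}=x\in\bR^d,
\]
whose coefficients may depend on the past of $W$. For a horizon
$T\in(0,\infty)$ and suitable random fields $f$ and $G$, the conditional
expectation
\[
u(t,x)=E\Big[G(X_T^{t,x})+\int_t^Tf(r,X_r^{t,x})\,dr\,\Big|\,\sF_t\Big]
\]
is the first component of the solution $(u,v)$ of the BSPDE
\begin{equation}\label{eq-intro}
-du=\Big[\tfrac12(L_k^2+M_k^2)u+M_kv^k+b^jD_ju+f\Big]dt-v^k\,dW^k_t,
\qquad u(T)=G.
\end{equation}
Here $L_k=\sigma^{jk}D_j$, $M_k=\theta^{jk}D_j$ and
$b=\beta-\frac12(L_k\sigma^k+M_k\theta^k)$; see \cite{Qiu18}. The matrix
$\sigma\sigma^{\top}$ is allowed to be singular.

For smooth deterministic coefficients and data, the smoothness of $u$ before
time $T$ under a bracket condition is H\"ormander's theorem \cite{Hor67}. Other
proofs are due to Kohn \cite{Kohn73}, Ole\u{\i}nik and Radkevi\v{c}
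\cite{OR73}, and Malliavin \cite{Mal78}. Krylov \cite{Kry14,Kry15} treated
coefficients that are only measurable in time, for parabolic equations and for
forward SPDEs. Qiu \cite{Qiu18} proved the backward counterpart: if the brackets
of $L_1,\dots,L_{d_1}$ span all directions and $f$ is smooth, then $u(t,\cdot)$
is smooth for $t<T$, whatever the Sobolev order of $G$. On the way he extended
the $L^2$-theory of degenerate BSPDEs \cite{DTZ13,HMY02,MY99,Zhou92} to all real
orders, with an additional estimate for $L_ku$.

The proof in \cite{Qiu18}, which is the only one we know, works with fractional
powers of $1-\Delta$ throughout. It relies on pseudo-differential calculus, on
the solvability theory of super-parabolic BSPDEs, and on the It\^o formula in a
Gelfand triple. The same scheme is used for forward equations in \cite{Qiu20}.
In this paper we prove the full main theorem of \cite{Qiu18} without these tools.
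There are three simplifications.
\begin{enumerate}
\item A single identity, \eqref{eq-square} below, handles both pairs
$(M_k,v^k)$ and $(L_k,g^k)$ in the energy estimate, where $L_kg^k$ is an
additional source term. The estimate is unaffected by a sharp Fourier cutoff, so
existence reduces to a backward equation with bounded operators.
\item The subelliptic estimate is replaced by an inequality between consecutive
\emph{integer} orders,
\[
\|\phi\|_{\ell+1}\le C\big(\|\phi\|_{\ell+1}+\|L\phi\|_{\ell+1}\big)^{1-\eta}
\big(\|\phi\|_{\ell}+\|L\phi\|_{\ell}\big)^{\eta}.
\]
\item Frequency localization is applied to the data and not to the equation, so
it creates no commutators. For data of frequency $2^j$, the inequality above
gains the factor $2^{-j\eta}$. Summing over $j$ yields both the real orders and
the fractional gain.
\end{enumerate}

Several ingredients are borrowed. Estimating $v+Du\,\theta$ as a whole goes back
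to \cite{DTZ13,HMY02}, and the smoothing step by multiplication with $T-t$ is
from \cite{Qiu18}. The one-step bracket estimate \eqref{eq-bracket} is Kohn's
integration by parts; for $\ell=0$ it is a special case of
\cite[Lemma~4.1]{Kry14}. In those works the Sobolev order changes with each
bracket, whereas we keep it fixed and iterate multiplicatively. For
deterministic self-adjoint operators, ter Elst and Robinson \cite{ER09} already
replaced pseudo-differential calculus by double commutators and interpolation.
Lemma~\ref{lem-op} is a rudimentary case of the operator calculus in
\cite{CM95}. The Fourier cutoff is Friedrichs' method, and Lemma~\ref{lem-sum}
is a standard fact of Littlewood--Paley theory (see \cite{BCD11} for both). The
two lemmas are proved below.

Section 2 contains the notation, these two lemmas and the main theorem. The
$L^2$-theory is proved in Section 3, and the H\"ormander-type theorem in
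Section 4.

\section{Preliminaries and main results}

For $s\in\bR$, let $H^s=(1-\Delta)^{-s/2}L^2(\bR^d)$ be the real Sobolev space,
with inner product $\ip{\cdot}{\cdot}_s$ and norm
$\|\phi\|_s=\|(1-\Delta)^{s/2}\phi\|_{L^2}$. We use the same notation for
$\bR^{d_1}$-valued functions, and put $H^\infty=\cap_sH^s$. \emph{The letter
$\ell$ always denotes an integer, of either sign.} H\"older's inequality on the
Fourier side gives, for $\alpha\in[0,1]$,
\begin{equation}\label{eq-holder}
|\ip{\phi}{\psi}_s|\le\|\phi\|_{s+1}\|\psi\|_{s-1},\qquad
\|\phi\|_{s+\alpha}\le\|\phi\|_s^{1-\alpha}\|\phi\|_{s+1}^{\alpha}.
\end{equation}

For a separable Hilbert space $\bK$, the spaces $\cS^2(\bK)$ and $\cL^2(\bK)$
consist of the continuous adapted, respectively predictable, $\bK$-valued
processes $w$ for which $E\sup_{t\le T}\|w(t)\|_{\bK}^2$, respectively
$E\int_0^T\|w(t)\|^2_{\bK}\,dt$, is finite. These quantities are the squared
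norms. Apart from the Burkholder--Davis--Gundy (BDG) inequality, we need two
standard facts of stochastic analysis.
\begin{itemize}
\item[(F1)] (It\^o's formula, \cite{DZ92}.) If $du=-h\,dt+v^k\,dW^k$ with
$h,v^k\in\cL^2(\bK)$, then
$d\|u\|_\bK^2=\big(\sum_k\|v^k\|_\bK^2-2\ip{u}{h}_\bK\big)dt
+2\ip{u}{v^k}_\bK\,dW^k$.
\item[(F2)] (Lipschitz backward equations, \cite{HP91,PP90}.) Let
$G\in L^2(\Omega,\sF_T;\bK)$. Let $h(t,u,v)$ be $\bK$-valued, predictable and
uniformly Lipschitz in $(u,v)\in\bK\times\bK^{d_1}$, with
$h(\cdot,0,0)\in\cL^2(\bK)$. Then $-du=h(t,u,v)\,dt-v^k\,dW^k$, $u(T)=G$, has a
solution in $\cS^2(\bK)\times\cL^2(\bK^{d_1})$.
\end{itemize}

Let $\cL^\infty(C_b^\infty)$ be the class of predictable fields $a(\omega,t,x)$
that are smooth in $x$, with $a$ and each of its $x$-derivatives bounded. A
\emph{vector field} is an operator $X=a^jD_j$ with
$a^j\in\cL^\infty(C_b^\infty)$. Statements about such operators hold for almost
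every $(\omega,t)$. Constants $C$ are deterministic and depend only on $T$, the
dimensions, the Sobolev orders involved and bounds for the coefficients and
their derivatives.

Give weight $0$ to multiplication by an element of $\cL^\infty(C_b^\infty)$,
weight $1$ to $D_i$, and weight $-2$ to $R=(1-\Delta)^{-1}$. For $n\in\bZ$, let
$\cO_n$ be the set of finite sums of products of these operators, each product
having total weight at most $n$. Thus $\cO_n\cO_{n'}\subset\cO_{n+n'}$ and
$(1-\Delta)^\ell\in\cO_{2\ell}$.

\begin{lem}\label{lem-op}
Let $A\in\cO_n$, let $X$ be a vector field, and let $\ell\in\bZ$. Then:

(a) $\|A\phi\|_\ell\le C\|\phi\|_{\ell+n}$.

(b) $[X,A]:=XA-AX\in\cO_n$.

(c) There is $S_X\in\cO_0$, depending on $\ell$ and symmetric on $H^\ell$, such
that
\begin{equation}\label{eq-ibp}
\ip{X\phi}{\psi}_\ell+\ip{\phi}{X\psi}_\ell=\ip{S_X\phi}{\psi}_\ell,
\qquad\phi,\psi\in H^{\ell+1}.
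\end{equation}
\end{lem}

\begin{proof}
(a) This is clear for $D_i$ and $R$. For a multiplication it follows from
Leibniz's rule if $\ell\ge0$, and then by duality if $\ell<0$.

(b) Let $X=a^jD_j$. Since $[X,AA']=[X,A]A'+A[X,A']$, it is enough to check the
three kinds of factors. We have $[X,a]=a^j(D_ja)\in\cO_0$ and
$[X,D_i]=-(D_ia^j)D_j\in\cO_1$. Hence $[X,\Delta]\in\cO_2$, and
$[X,R]=R[X,\Delta]R\in\cO_{-2}$.

(c) Put $Q=(1-\Delta)^\ell$. For $\phi,\psi\in H^\infty$, integration by parts
shows that the left side of \eqref{eq-ibp} is
$\ip{(QX-XQ-(D_ja^j)Q)\phi}{\psi}_0$. So we take
$S_X=-Q^{-1}\big([X,Q]+(D_ja^j)Q\big)$, which is in $\cO_0$ by (b). The identity
extends by density, and its left side is symmetric in $\phi$ and $\psi$.
\end{proof}

The next lemma is our only means of passing to non-integer orders.

\begin{lem}\label{lem-sum}
Let $\cX^r=\cS^2(H^r)$ for all $r$, or $\cX^r=\cL^2(H^r)$ for all $r$. Let
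$s\in\bR$ and $\sum_{j\ge0}a_j^2<\infty$. Suppose that
\[
\|w_j\|_{\cX^\ell}\le C_\ell\,2^{j(\ell-s)}a_j\qquad
\text{for all }\ell\in\bZ,\ j\ge0.
\]
Then $\sum_jw_j$ converges in $\cX^s$ and
$\|\sum_jw_j\|_{\cX^s}^2\le C\sum_ja_j^2$, where $C$ depends only on $s$ and the
$C_\ell$.
\end{lem}

\begin{proof}
By \eqref{eq-holder} and H\"older's inequality, the hypothesis extends to real
orders, in particular to $s\pm1$. For sums over any finite set of indices,
\eqref{eq-holder} also gives
$\|\sum_jw_j\|_s^2\le2\sum_{i\le j}\|w_i\|_{s+1}\|w_j\|_{s-1}$. Take the
supremum or the integral in $t$, and then the expectation. By Cauchy--Schwarz,
\[
\Big\|\sum_jw_j\Big\|_{\cX^s}^2
\le2\sum_{i\le j}\|w_i\|_{\cX^{s+1}}\|w_j\|_{\cX^{s-1}}
\le C\sum_{i\le j}2^{i-j}a_ia_j\le C\sum_ja_j^2 .
\]
Applied to the tails, this bound also proves convergence.
\end{proof}

We study the following extension of \eqref{eq-intro}:
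\begin{equation}\label{BSPDE}
-du=\big[\Phi(u,v)+f+L_kg^k\big]dt-v^k\,dW_t^k,\qquad u(T)=G,
\end{equation}
where
\[
\Phi(u,v)=\tfrac12(L_k^2+M_k^2)u+M_kv^k+b^jD_ju+cu+\gamma^kv^k .
\]
Put $\bV_0=\{L_1,\dots,L_{d_1}\}$ and
$\bV_{n+1}=\bV_n\cup\{[L_k,Y]:Y\in\bV_n,\ 1\le k\le d_1\}$. The assumptions are
those of \cite{Qiu18}, and the first is in force from now on.

\medskip\noindent
$(\cA1)$ \emph{The coefficients $\sigma^{ik},\theta^{ik},b^i,c,\gamma^k$ belong
to $\cL^\infty(C_b^\infty)$.}

\medskip\noindent
$(\cH)$ \emph{For some integer $n_0\ge0$, each $D_i$ is a linear combination of
elements of $\bV_{n_0}$ with coefficients in $\cL^\infty(C_b^\infty)$.}

\medskip\noindent
Under $(\cH)$ we set $\eta=2^{-n_0}$, and constants may also depend on $n_0$ and
on the coefficients of these combinations.

Write $Lu=(L_ku)_k$ and $Mu=(M_ku)_k=Du\,\theta$. The data $F=(f,g,G)$ are taken
in $\bD^s=\cL^2(H^s)\times\cL^2((H^s)^{d_1})\times L^2(\Omega,\sF_T;H^s)$. Set
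\begin{align*}
|F|_s^2&=E\|G\|_s^2+E\int_0^T\big(\|f\|_s^2+\|g\|_s^2\big)dt,\\
\nn{u,v}_s^2&=E\sup_{t\le T}\|u\|_s^2
+E\int_0^T\big(\|Lu\|_s^2+\|v+Mu\|_s^2+\|v\|_{s-1}^2\big)dt .
\end{align*}

\begin{defn}\label{def-sol}
Let $F\in\bD^m$. A \emph{solution} of \eqref{BSPDE} is a pair
$(u,v)\in\cS^2(H^s)\times\cL^2(H^{s-1})$, for some $s\in\bR$, such that almost
surely, for all $t\in[0,T]$,
\[
u(t)=G+\int_t^T\big[\Phi(u,v)+f+L_kg^k\big]dr-\int_t^Tv^k\,dW^k_r .
\]
The integrals are taken in $H^\ell$ with $\ell\le\min(s,m)-2$.
\end{defn}

This is equivalent to the distributional formulation in \cite{Qiu18}. In one
direction, use the product rule. In the other, use test functions that are
constant in $t$ on $[0,T]$ and run through a countable dense set in $x$.

Here is the main theorem of \cite{Qiu18}. Its three parts are proved as
Theorem~\ref{thm-L2}, Corollary~\ref{cor-gain} and Theorem~\ref{thm-smooth}.

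\begin{thm}\label{thm-main}
Assume $(\cA1)$, and let $F=(f,g,G)\in\bD^m$ with $m\in\bR$.

(i) BSPDE \eqref{BSPDE} has exactly one solution. It belongs to
$\cS^2(H^m)\times\cL^2(H^{m-1})$, the processes $Lu$ and $v+Mu$ belong to
$\cL^2(H^m)$, and $\nn{u,v}_m\le C|F|_m$.

(ii) Under $(\cH)$, also $\|u\|_{\cL^2(H^{m+\eta})}\le C|F|_m$.

(iii) Assume $(\cH)$, and let $f,g\in\cL^2(H^n)$ for every $n$. Then, for all
$n\in\bR$ and $\eps\in(0,T)$,
\[
(u,v)\in L^2(\Omega;C([0,T-\eps];H^n))\times L^2(\Omega;L^2(0,T-\eps;H^{n-1}))
\]
and
\begin{multline*}
E\sup_{t\le T-\eps}\|u\|_n^2
+E\int_0^{T-\eps}\big(\|u\|_{n+\eta}^2+\|v+Mu\|_n^2\big)dt\\
\le C_\eps\Big\{E\|G\|_m^2+E\int_0^T\big(\|f\|_n^2+\|g\|_n^2\big)dt\Big\}.
\end{multline*}
Almost surely, $u$ is smooth in $x$ on $[0,T)\times\bR^d$, and all its
$x$-derivatives are jointly continuous there.
\end{thm}

\section{An $L^2$ theory of linear BSPDEs}

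For $1\le N\le\infty$, let $\Pi_N$ be the Fourier multiplier whose symbol is the
indicator of the open ball of radius $N$, so that $\Pi_\infty$ is the identity.
It is an orthogonal projection in every $H^s$. Consider the truncated equation
\begin{equation}\label{BSPDE-N}
\begin{gathered}
-du=\Pi_N\big[\Phi(u,v)+f+L_kg^k\big]dt-v^k\,dW^k_t,\\
u(T)=\Pi_NG,\qquad \Pi_Nu=u .
\end{gathered}
\end{equation}
Condition $(\cH)$ plays no role in this section.

\begin{prop}\label{prop-energy}
Let $\ell\in\bZ$ and $F\in\bD^{\ell+1}$. If
$(u,v)\in\cS^2(H^{\ell+2})\times\cL^2(H^{\ell+1})$ satisfies \eqref{BSPDE-N},
then $\nn{u,v}_\ell\le C|F|_\ell$, with $C$ independent of $N$.
\end{prop}

\begin{proof}
All norms and inner products without a subscript are those of $H^\ell$. Let $X$
be a vector field, $S=S_X$ and $z\in H^{\ell+1}$. By \eqref{eq-ibp},
\begin{equation}\label{eq-square}
\begin{split}
\ip{u}{X^2u+2Xz}&=\ip{Su-Xu}{Xu+2z}\\
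&=\|z\|^2-\|Xu+z\|^2+2\ip{Su}{Xu+z}-\ip{Su}{Xu}.
\end{split}
\end{equation}
The last inner product equals $\ip{SXu}{u}$ by the symmetry of $S$, and it
equals $\ip{S^2u-XSu}{u}$ by \eqref{eq-ibp}. It is therefore
$\frac12\ip{(S^2-[X,S])u}{u}$, and $S^2-[X,S]\in\cO_0$. Hence
\begin{equation}\label{eq-coercive}
\ip{u}{X^2u+2Xz}\le\|z\|^2-\tfrac34\|Xu+z\|^2+C\|u\|^2 .
\end{equation}

Put $\xi=v+Mu$ and $h=\Phi(u,v)+f+L_kg^k$. With the vector field
$Y=b^jD_j-\gamma^kM_k$, we have
\[
2h=(L_k^2u+2L_kg^k)+(M_k^2u+2M_kv^k)+2(Yu+\gamma^k\xi^k+cu+f).
\]
Apply \eqref{eq-coercive} to $(X,z)=(L_k,g^k)$ and to $(X,z)=(M_k,v^k)$. Use
also $2\ip{u}{Yu}=\ip{S_Yu}{u}$ and
$\frac12\|Lu\|^2\le\frac34\|Lu+g\|^2+\frac32\|g\|^2$. Young's inequality gives
\[
2\ip{u}{h}-\|v\|^2\le-\tfrac12\big(\|Lu\|^2+\|\xi\|^2\big)
+C\big(\|u\|^2+\|f\|^2+\|g\|^2\big).
\]
Since $\ip{u}{\Pi_Nh}=\ip{u}{h}$, it follows from (F1) in $H^\ell$ that
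\begin{multline}\label{eq-ito}
\|u(t)\|^2+\frac12\int_t^T\big(\|Lu\|^2+\|\xi\|^2\big)dr\\
\le\|G\|^2+C\int_t^T\big(\|u\|^2+\|f\|^2+\|g\|^2\big)dr
-2\int_t^T\ip{u}{v^k}\,dW^k_r .
\end{multline}
By \eqref{eq-ibp}, $\ip{u}{v^k}=\ip{u}{\xi^k-\frac12S_{M_k}u}$. So the BDG and
Young inequalities yield
\begin{equation}\label{eq-bdg}
E\sup_{t\le T}\Big|2\int_t^T\ip{u}{v^k}\,dW^k_r\Big|
\le\frac12E\sup_{t\le T}\|u\|^2+CE\int_0^T\big(\|u\|^2+\|\xi\|^2\big)dr<\infty.
\end{equation}
In particular the stochastic integral has mean zero. Taking expectations in
\eqref{eq-ito} and using Gronwall's inequality, we get
\[
E\int_0^T\big(\|u\|^2+\|Lu\|^2+\|\xi\|^2\big)dr\le C|F|_\ell^2 .
\]
Taking instead the supremum in \eqref{eq-ito} and using \eqref{eq-bdg} then
gives $E\sup_t\|u\|^2\le C|F|_\ell^2$. Finally,
$\|v\|_{\ell-1}\le\|\xi\|+C\|u\|$.
\end{proof}

\begin{cor}\label{cor-unique}
BSPDE \eqref{BSPDE} has at most one solution in the sense of
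Definition~\ref{def-sol}, even if the orders $s$ are allowed to differ.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop-energy} to the difference of two solutions, with
$N=\infty$, $F=0$ and $\ell$ sufficiently negative.
\end{proof}

\begin{thm}\label{thm-L2}
For $m\in\bR$ and $F\in\bD^m$, BSPDE \eqref{BSPDE} has a unique solution
$(u,v)\in\cS^2(H^m)\times\cL^2(H^{m-1})$, and $\nn{u,v}_m\le C|F|_m$.
\end{thm}

\begin{proof}
\emph{Step 1: smooth data.} Let $F\in\cap_\ell\bD^\ell$ and $N<\infty$. All
Sobolev norms are equivalent on $\bK=\Pi_NH^0$. So $\Pi_N\Phi$ is a linear map
from $\bK\times\bK^{d_1}$ to $\bK$, bounded uniformly in $(\omega,t)$, and (F2)
provides a solution $(u^N,v^N)$ of \eqref{BSPDE-N}. By
Proposition~\ref{prop-energy}, $\nn{u^N,v^N}_\ell\le C|F|_\ell$ for every
$\ell$. Hence $h^N=\Phi(u^N,v^N)+f+L_kg^k$ is bounded in every $\cL^2(H^\ell)$,
uniformly in $N$.

For $N<N'<\infty$, the pair $(u^{N'}-u^N,v^{N'}-v^N)$ solves \eqref{BSPDE-N} at
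level $N'$ with data
\[
\big((1-\Pi_N)h^N,\ 0,\ (1-\Pi_N)G\big).
\]
These data are $O(1/N)$ in every $\bD^\ell$, because
$\|(1-\Pi_N)\phi\|_\ell\le N^{-1}\|\phi\|_{\ell+1}$. By
Proposition~\ref{prop-energy}, $(u^N,v^N)$ converges in every
$\cS^2(H^\ell)\times\cL^2(H^{\ell-1})$. The limit solves \eqref{BSPDE} and
satisfies $\nn{u,v}_\ell\le C|F|_\ell$ for all $\ell$.

\emph{Step 2: general data.} Put $F_0=\Pi_1F$,
$F_j=(\Pi_{2^j}-\Pi_{2^{j-1}})F$ for $j\ge1$, and $a_j=|F_j|_m$. By Plancherel's
theorem, $F=\sum_jF_j$ in $\bD^m$, $\sum_ja_j^2=|F|_m^2$, and
$|F_j|_\ell\le C2^{j(\ell-m)}a_j$. Step 1 gives solutions $(u_j,v_j)$ with data
$F_j$ such that
\begin{equation}\label{eq-block}
\nn{u_j,v_j}_\ell\le C_\ell\,2^{j(\ell-m)}a_j\qquad\text{for all }\ell\in\bZ .
\end{equation}
Apply Lemma~\ref{lem-sum} to $u_j$, $Lu_j$ and $v_j+Mu_j$ with $s=m$, and to
$v_j$ with $s=m-1$. It shows that $(u,v)=\sum_j(u_j,v_j)$ converges in
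$\cS^2(H^m)\times\cL^2(H^{m-1})$, and that $\nn{u,v}_m\le C|F|_m$. The equations
for $(u_j,v_j)$ can be summed in $H^\ell$ for $\ell\le m-2$, so $(u,v)$ solves
\eqref{BSPDE}. Uniqueness is Corollary~\ref{cor-unique}.
\end{proof}

\section{H\"ormander-type theorem}

We prove part (iii) of Theorem~\ref{thm-main} in the following weighted form.

\begin{thm}\label{thm-smooth}
Assume $(\cH)$. Let $F\in\bD^m$ with $f,g\in\cL^2(H^n)$ for every $n$, and let
$(u,v)$ solve \eqref{BSPDE}. For integers $p\ge0$ put
$(U_p,V_p)=(T-t)^p(u,v)$. If $n\le m+p\eta$, then $U_p\in\cS^2(H^n)$ and
\begin{equation}\label{eq-weighted}
\nn{U_p,V_p}_n^2+\|U_p\|_{\cL^2(H^{n+\eta})}^2
\le C_p\Big\{E\|G\|_m^2+E\int_0^T\big(\|f\|_n^2+\|g\|_n^2\big)dt\Big\}.
\end{equation}
Consequently, assertion (iii) of Theorem~\ref{thm-main} holds.
\end{thm}

The bracket condition enters only through the next lemma.

\begin{lem}\label{lem-bracket}
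Assume $(\cH)$. For $\phi\in H^\infty$, put
$\rho_\ell=\|\phi\|_\ell+\|L\phi\|_\ell$. Then, for every $\ell\in\bZ$,
\[
\|\phi\|_{\ell+1}\le C\rho_{\ell+1}^{1-\eta}\,\rho_\ell^{\eta}.
\]
\end{lem}

\begin{proof}
Inner products are taken in $H^\ell$. Let $X,Y$ be vector fields, $Z=[X,Y]$ and
$w=X\phi$. Then $\|Z\phi\|_\ell^2=\ip{Z\phi}{XY\phi}-\ip{Z\phi}{Yw}$. By
\eqref{eq-ibp},
\begin{align*}
\ip{Z\phi}{XY\phi}&=\ip{(S_X-X)Z\phi}{Y\phi}=\ip{A\phi-Zw}{Y\phi},\\
\ip{Z\phi}{Yw}-\ip{Y\phi}{Zw}&=\ip{\phi}{(S_Z-Z)Yw-(S_Y-Y)Zw}=\ip{\phi}{A'w},
\end{align*}
where $A=S_XZ-[X,Z]$ and $A'=S_ZY-S_YZ+[Y,Z]$ belong to $\cO_1$. Therefore
\begin{equation}\label{eq-bracket}
\begin{split}
\|[X,Y]\phi\|_\ell^2&=\ip{A\phi-2Zw}{Y\phi}-\ip{\phi}{A'w}\\
&\le C\big(\|\phi\|_{\ell+1}+\|X\phi\|_{\ell+1}\big)
\big(\|\phi\|_\ell+\|Y\phi\|_\ell\big).
\end{split}
\end{equation}
Let $\kappa_n=\|\phi\|_\ell+\sum_{Y\in\bV_n}\|Y\phi\|_\ell$. Then
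$\kappa_0\le C\rho_\ell$ and $\kappa_n\le C\|\phi\|_{\ell+1}\le C\rho_{\ell+1}$.
The second bound and \eqref{eq-bracket}, with $X=L_k$ and $Y\in\bV_n$, give
$\kappa_{n+1}^2\le C\rho_{\ell+1}\kappa_n$. By induction,
\[
\kappa_n\le C\rho_{\ell+1}^{1-2^{-n}}\rho_\ell^{2^{-n}}.
\]
Finally,
$\|\phi\|_{\ell+1}^2=\|\phi\|_\ell^2+\sum_i\|D_i\phi\|_\ell^2\le C\kappa_{n_0}^2$
by $(\cH)$ and Lemma~\ref{lem-op}(a).
\end{proof}

\begin{cor}\label{cor-gain}
Under $(\cH)$, the solution in Theorem~\ref{thm-L2} satisfies
$\|u\|_{\cL^2(H^{m+\eta})}\le C|F|_m$.
\end{cor}

\begin{proof}
The blocks $u_j$ in \eqref{eq-block} take values in $H^\infty$.
Lemma~\ref{lem-bracket} and H\"older's inequality on $\Omega\times[0,T]$ give,
for all $\ell\in\bZ$,
\[
\|u_j\|_{\cL^2(H^\ell)}
\le C\,\nn{u_j,v_j}_\ell^{1-\eta}\,\nn{u_j,v_j}_{\ell-1}^{\eta}
\le C_\ell\,2^{j(\ell-m-\eta)}a_j .
\]
Now apply Lemma~\ref{lem-sum} with $s=m+\eta$.
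\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-smooth}]
We use induction on $p$. If $p=0$, then $\|G\|_n\le\|G\|_m$, and the claim
follows from Theorem~\ref{thm-L2} and Corollary~\ref{cor-gain} at order $n$. If
$p\ge1$, the product rule shows that $(U_p,V_p)$ solves \eqref{BSPDE} with data
\[
\big((T-t)^pf+pU_{p-1},\ (T-t)^pg,\ 0\big).
\]
Since $n-\eta\le m+(p-1)\eta$, the induction hypothesis at order $n-\eta$ bounds
$\|U_{p-1}\|_{\cL^2(H^n)}^2$ by a multiple of the right side of
\eqref{eq-weighted}. So the squared $\bD^n$-norm of these data obeys the same
bound. Theorem~\ref{thm-L2} and Corollary~\ref{cor-gain} at order $n$ now give
the claim for $p$. In both cases, Corollary~\ref{cor-unique} identifies
$(U_p,V_p)$ with the solution constructed at order $n$.

Given $n\in\bR$, choose $p$ with $m+p\eta\ge n$. Since $(T-t)^{-p}\le\eps^{-p}$
on $[0,T-\eps]$, the membership and the estimate in
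Theorem~\ref{thm-main}(iii) follow from \eqref{eq-weighted}. Taking countably
many $n$ and $\eps$, we see that almost surely $u\in C([0,T);H^n)$ for all $n$.
The Sobolev embedding theorem then gives the smoothness in $x$ and the joint
continuity of the derivatives.
\end{proof}

\end{document}
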